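\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Defo}{Def}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hcf}{hcf}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Mutations and Orbifold del~Pezzo Surfaces]
{Mutations and Orbifold del~Pezzo Surfaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that deforming toric surfaces defines a surjection from
mutation classes of Fano polygons to $\QQ$-Gorenstein deformation classes of
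locally rigid del~Pezzo surfaces of class TG. The family attached to a mutation
is written down by one formula, and it is $\QQ$-Gorenstein because a cluster
transformation preserves the invariant $2$-form.
\end{abstract}

\maketitle

\noindent We reprove the main theorem of Akhtar \emph{et al.}~\cite{ACC}, which
is Theorem~\ref{thm:main} below. The original proof has two parts. The first
controls deformations of a del~Pezzo surface using its canonical covering stack,
a spectral sequence, and Bogomolov--Sommese vanishing. The second builds a toric
threefold from a mutation, finds a pencil of trinomials in its Cox ring, and
analyses the singularity that varies in the pencil. We need none of these tools.
Only toric surfaces have to be deformed, and for them the required vanishing
takes two lines. For a mutation we write down a basis of the deformed
anticanonical ring, and we never compute the singularity that varies. The family
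itself goes back to Ilten~\cite{Ilten}, and the basis is borrowed from the theta
functions of Gross--Hacking--Keel~\cite{GHK}. Our contribution is the short
verification.

\section*{Basic Concepts}

\noindent We work over $\CC$. For a flat family $\cX\to S$ of normal surfaces,
let $\omega^{[k]}_{\cX/S}$ be the push-forward of $\omega_{\cX/S}^{\otimes k}$
from the locus where the morphism is smooth. The family is
\emph{$\QQ$-Gorenstein (qG)} if, for all $k\in\ZZ$, this sheaf is flat over $S$
and restricts to $\omega^{[k]}_{\cX_s}$ on each fibre. This is Koll\'ar's
condition. It is local on $\cX$, and it implies that $rK_{\cX/S}$ is Cartier
wherever $rK_{\cX_s}$ is.

We take as known the local theory~\cite{KSB,Hacking}, on which the statement of
the theorem rests. Given a cyclic quotient singularity $\frac1n(1,q)$, put
$w=\hcf(n,q+1)$, $n=wr$, $q+1=wa$, and $w=mr+w_0$ with $0\le w_0<r$. Its
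miniversal qG-deformation is
\begin{equation}\label{eq:local}
  \bigl(xy=z^{w_0}(z^{mr}+c_1z^{(m-1)r}+\dots+c_m)\bigr)
  \subset \textstyle\frac1r(1,q,a),
\end{equation}
where the $c_i$ are free parameters, except that $c_1=0$ if $r=1$. Thus the base
is smooth, and all fibres have cyclic quotient singularities. The singularity is
qG-rigid, or \emph{residual}~\cite{AK}, precisely when $m=0$. Off a hypersurface
in the base, the polynomial in brackets has distinct non-zero roots. The fibre
is then smooth if $w_0=0$, and otherwise its only singularity is the residual
point $\frac1{w_0r}(1,w_0a-1)$. A surface is \emph{locally qG-rigid} if all of
its singularities are residual.

A del~Pezzo surface $X$ with cyclic quotient singularities has a miniversal
qG-deformation, realized by a projective qG-family over a connected pointed
scheme $(S,0)$ of finite type~\cite{Hacking,AH}. A \emph{generic qG-deformation}
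of $X$ is the fibre over a general point of $S$ near $0$.

Let $N\cong\ZZ^2$ be a lattice with dual $M$. A \emph{Fano polygon}
$P\subset N_\RR$ is a convex polygon whose vertices are primitive lattice
vectors and whose interior contains $0$. Its spanning fan defines a toric
del~Pezzo surface $X_P$, and every toric del~Pezzo surface arises in this way.
Put
\[
  Q=\{u\in M_\RR : \text{$\langle v,u\rangle\ge-1$ for all $v\in P$}\},
  \qquad
  \Gamma=\{(u,k)\in M\times\ZZ_{\ge0} : u\in kQ\},
\]
and write $\chi^ut^k$ for the monomial with exponent $(u,k)$. We use the
following textbook facts~\cite{CLS}. The ring $\CC[\Gamma]$, graded by $k$, is
the anticanonical ring of $X_P$. More precisely, if $\Omega$ is the invariant
$2$-form on the torus, then $X_P=\Proj\CC[\Gamma]$ and the substitution
$t\mapsto\Omega^{-1}$ identifies $\oo(k)$ with $\omega_{X_P}^{[-k]}$ for all
$k\in\ZZ$. Torus orbits correspond to faces $F$ of $Q$, and for $k>0$ the
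monomial $\chi^ut^k\in\CC[\Gamma]$ is non-zero on the orbit of $F$ exactly when
$u\in kF$. Finally, $H^2(X_P,\oo_{X_P})=0$.

It remains to recall mutations~\cite{ACGK}. Take primitive vectors $h\in M$ and
$f\in N$ with $\langle f,h\rangle=0$. Picture $h$ as the height function on
$N_\RR$, and $f$ as pointing to the right. Suppose that $P$ has a horizontal
bottom edge, at height $-d$, of lattice length at least $d$. The \emph{mutation}
of $P$ is the Fano polygon $P'$ obtained by keeping the left side of $P$ and
applying the shear $v\mapsto v+\langle v,h\rangle f$ to the right side. For
$u\in M_\RR$ set
\[
  \varphi(u)=\max\bigl(0,-\langle f,u\rangle\bigr),
  \qquad
  \psi(u)=u+\varphi(u)h .
\]
The function $\varphi$ is subadditive and invariant under translation by $h$, and
$\psi$ is a bijection of $M_\RR$ and of $M$. We have
$\min_P u=\min_{P'}\psi(u)$. Indeed, if $\langle f,u\rangle\ge0$ then
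$\psi(u)=u$ and both minima are attained on the common left side. Otherwise both
are attained on the right sides, and
$\bigl\langle v+\langle v,h\rangle f,\psi(u)\bigr\rangle=\langle v,u\rangle$.
So the polygon dual to $P'$ is
\begin{equation}\label{eq:dual}
  Q'=\psi(Q).
\end{equation}

\section*{The Theorem}

\begin{dfn}[\cite{ACC}]
Two Fano polygons are \emph{mutation equivalent} if a chain of mutations joins
them. Two del~Pezzo surfaces with cyclic quotient singularities are
\emph{qG-deformation equivalent}, written $X\sim X'$, if they are joined by a
chain of surfaces in which consecutive members are scheme-theoretic fibres of a
qG-family over a connected base. Such a surface is of \emph{class TG} if it has
a qG-degeneration, with reduced fibres, to a normal toric del~Pezzo surface.
\end{dfn}

\noindent Write $\mathfrak{P}$ for the set of Fano polygons modulo mutation
equivalence. Write $\mathfrak{F}$ for the set of locally qG-rigid del~Pezzo
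surfaces of class TG with cyclic quotient singularities, modulo $\sim$.

\begin{thm}[{\cite[Theorem~3]{ACC}}]\label{thm:main}
Sending a Fano polygon $P$ to any generic qG-deformation of $X_P$ gives a
well-defined surjection $\mathfrak{P}\to\mathfrak{F}$.
\end{thm}

\noindent Conjecture~A of~\cite{ACC} predicts that this map is also injective.
We do not address that question.

\section*{The Proof of Theorem~\ref{thm:main}}

\noindent We first show that the singularities of a toric surface can be
deformed independently.

\begin{lem}\label{lem:toric}
Let $X=X_P$, with singular points $x_i$. The restriction map
\[
  \Defo_{qG}X\to\prod_i\Defo_{qG}(x_i,X)
\]
from global to local qG-deformation functors is formally smooth.
\end{lem}

\noindent This is the toric case of~\cite[Lemma~6]{ACC}. The reduction to
$H^2(X,T_X)=0$ is classical~\cite{Wahl,HP}. The use of invariant vector fields
is also familiar in toric deformation theory: see for example~\cite{CHP}.

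\begin{proof}
The torus action gives a map $N\otimes\oo_X\to T_X$ that is an isomorphism over
the torus. Its cokernel is supported on a curve, so
$0=H^2(X,\oo_X)^{\oplus2}$ surjects onto $H^2(X,T_X)$.

Let $A'\to A$ be a surjection of local Artin $\CC$-algebras with one-dimensional
kernel. Suppose given a qG-deformation of $X$ over $A$, and qG-liftings to $A'$
of its germs at the $x_i$. Cover $X$ by its maximal affine toric charts. Each
has at most one singular point, so the deformation of each chart has a lifting
to $A'$ that induces the given lifting of the germ, if there is
one.\footnote{The modules $T^1$ and $T^2$ that classify and obstruct liftings
are the same for an affine variety with one singular point as for its germ at
that point; see~\cite{Artin}.} The overlaps of distinct charts are smooth and
affine, so these liftings are isomorphic there. The failure of a choice of
isomorphisms to satisfy the cocycle condition is a \v{C}ech $2$-cocycle with
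values in $T_X$. It is a coboundary, so the isomorphisms can be corrected and
the liftings glue. The result is qG because that condition is local.
\end{proof}

\begin{lem}\label{lem:family}
Let $P'$ be a mutation of $P$. There is a qG-family $\cX\to\Aff^1$ of del~Pezzo
surfaces with cyclic quotient singularities whose scheme-theoretic fibres over
$0$ and $1$ are $X_P$ and $X_{P'}$.
\end{lem}

\noindent Ilten~\cite{Ilten} constructed a flat family with these fibres, by
deforming the anticanonical cone as a $T$-variety, and the qG property was
established in~\cite[Lemma~7]{ACC}. Petracci~\cite{Petracci} extended the
trinomial description to all dimensions, and Filip~\cite{Filip} deforms the
equations of the cone explicitly. The functions $\theta_p$ below are the theta
functions for a single wall~\cite{GHK}. Algebras with bases of this kind, and
their toric degenerations, are studied by Escobar--Harada--Manon~\cite{EHM},
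Cook--Escobar--Harada--Manon~\cite{CEHM}, and Oda~\cite{Oda}, who also gives a
family interpolating between the two degenerations. Viewing qG-families through
(anti)canonical rings is the approach of Abramovich--Hassett~\cite{AH}. We use
no result from these papers in the proof.

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Let $s$ be the co-ordinate on $\Aff^1$ and put $g=1-s+s\chi^h$. For
$p=(u,k)\in\Gamma$ define
\[
  \theta_p=\chi^u\,g^{\varphi(u)}\,t^k\;\in\;\CC[s][M][t],
\]
and let $R$ be the $\CC[s]$-span of the $\theta_p$, graded by $k$. The family
will be $\cX=\Proj R$.

\smallskip\noindent\emph{The ring.}
Let $(u,k),(v,l)\in\Gamma$ and put $e=\varphi(u)+\varphi(v)-\varphi(u+v)\ge0$.
Then
\begin{equation}\label{eq:product}
  \theta_{(u,k)}\,\theta_{(v,l)}=g^e\,\theta_{(u+v,\,k+l)}
  =\sum_{i=0}^e\binom ei(1-s)^{e-i}s^i\,\theta_{(u+v+ih,\,k+l)} .
\end{equation}
The point $u+v$ lies in $(k+l)Q$. So does $u+v+eh$, by~\eqref{eq:dual}, since
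its image under $\psi$ is $\psi(u)+\psi(v)\in(k+l)Q'$. By convexity so do the
points in between, and therefore $R$ is a ring.

Let $\Gamma_\pm\subset\Gamma$ be the submonoids on which
$\pm\langle f,u\rangle\ge0$. Let $\Phi_+$ be the identity of the fraction field
of $\CC[s][M][t]$, and let $\Phi_-$ be the cluster transformation
$\chi^u\mapsto\chi^ug^{-\langle f,u\rangle}$, which fixes $s$, $t$ and $g$. For
$p=(u,k)\in\Gamma_\pm$ we have $\theta_p=\Phi_\pm(\chi^ut^k)$. Hence
\[
  R=R_++R_-,\qquad\text{where}\quad R_\pm=\Phi_\pm\bigl(\CC[s][\Gamma_\pm]\bigr),
\]
and $R$ is finitely generated by Gordan's lemma.

\smallskip\noindent\emph{The fibres.}
The $\theta_p$ are linearly independent over $\CC$ after any substitution $s=c$.
Indeed, for fixed $k$ and $u$ in a fixed coset of $\ZZ h$ they are distinct
monomials times one non-zero factor, while different cosets or degrees involve
different monomials. So $R$ is free over $\CC[s]$, the morphism $\cX\to\Aff^1$
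is flat and projective, and $R/(s-c)$ is the subring of $\CC[M][t]$ spanned by
the specialized $\theta_p$. At $s=0$ these are the monomials $\chi^ut^k$, and at
$s=1$ they are the monomials $\chi^{\psi(u)}t^k$. Thus $\cX_0=X_P$ and
$\cX_1=X_{P'}$. For $c\ne0,1$, a torus translation that multiplies $\chi^h$ by
$(1-c)/c$ turns each specialized $\theta_p$ into a scalar multiple of
$\chi^u(1+\chi^h)^{\varphi(u)}t^k$. So all the other fibres are isomorphic to
one another, and an open condition on fibres holds for all $c$ once it holds for
$c=0$ and $c=1$.

\smallskip\noindent\emph{The family is locally trivial away from $f^\perp$.}
Suppose that $p=(u,k)\in\Gamma$ has $\pm\langle f,u\rangle>0$. For any
$p'\in\Gamma$ and $n\gg0$ we have $p'+np\in\Gamma_\pm$, and then
$\theta_{p'}\theta_p^n=\theta_{p'}\theta_{np}\in R_\pm$ by~\eqref{eq:product}.
Hence
\[
  R[\theta_p^{-1}]=R_\pm[\theta_p^{-1}]=\Phi_\pm\bigl(\CC[s][\Gamma+\ZZ p]\bigr).
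\]
That is, $\Phi_\pm$ identifies the chart $(\theta_p\ne0)$ of $\cX$, together with
its sheaves $\oo(j)$, with the product of $\Aff^1$ and the toric chart
$(\chi^ut^k\ne0)$ of $X_P$. Let $\cX^\circ$ be the union of these charts.

Choose co-ordinates $x$ and $z=\chi^h$ on the torus such that $\Phi_-$ is
$(x,z)\mapsto(x/g,z)$. Since $g$ depends only on $z$ and $s$, both $\Phi_+$ and
$\Phi_-$ preserve the relative $2$-form $\Omega=d\log x\wedge d\log z$. They
also fix $t$. So, on every chart, the same substitution $t\mapsto\Omega^{-1}$
gives isomorphisms
\begin{equation}\label{eq:iso}
  \oo(j)\cong\omega^{[-j]}_{\cX/\Aff^1}
  \qquad\text{over $\cX^\circ$, for all $j\in\ZZ$,}
\end{equation}
and likewise on each fibre of $\cX^\circ$.

\smallskip\noindent\emph{The remaining points do not matter.}
Each $\oo(j)$ is flat over $\Aff^1$ and restricts to the sheaf $\oo(j)$ of each
fibre, since it is a graded piece of a localization of $R$. Consider two
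conditions on a fibre $\cX_c$:
\begin{enumerate}
\item[1.] the set $\cX_c\setminus\cX^\circ$ is finite;
\item[2.] the sheaf $\oo(j)|_{\cX_c}$ is Cohen--Macaulay for every $j$.
\end{enumerate}
Both hold for $c=0$ and $c=1$. The set in~1 consists of the orbits of those
faces of $Q$, respectively $Q'$, that lie in the line $f^\perp$. Such faces are
vertices, because $0$ is an interior point. The sheaves in~2 are reflexive
sheaves on a normal surface.

Both conditions are also open in $c$. For~1 this is semicontinuity of fibre
dimension. For~2, a coherent sheaf on a proper family that is flat over the base
is Cohen--Macaulay on an open set of fibres~\cite[12.2.1]{EGA}, and only
finitely many $j$ need be considered: for $n$ sufficiently divisible, $\oo(n)$
is an ample line bundle and $\oo(j+n)=\oo(j)\otimes\oo(n)$. Hence both
conditions hold for every $c$.

Each fibre is now normal, by Serre's criterion, and so is $\cX$. On $\cX$ and on
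each fibre, the complement of $\cX^\circ$ has codimension at least two, and both
sides of~\eqref{eq:iso} have depth at least two along it. So~\eqref{eq:iso}
extends across the complement. Therefore $\omega^{[-j]}_{\cX/\Aff^1}=\oo(j)$ is
flat and restricts to $\omega^{[-j]}_{\cX_c}$, which says that the family is qG.
Its fibres are del~Pezzo surfaces because $\oo(n)$ is ample. Those near $s=0$
have cyclic quotient singularities by~\eqref{eq:local}, and hence all of them
do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:toric}, the base $(S,0)$ of the miniversal qG-deformation of
$X_P$ is smooth, and it maps submersively to the product of the bases of the
local families~\eqref{eq:local}. A general point of $S$ therefore maps to a
general point of each factor. So a generic qG-deformation $X$ of $X_P$ has only
residual singularities near the $x_i$, and it is smooth elsewhere. It is a
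del~Pezzo surface because ampleness is open. Restricting the family to an
irreducible curve through $0$ and the chosen point shows that $X$ is of class
TG. Thus $X$ defines an element of $\mathfrak{F}$, and $X\sim X_P$.

This element depends only on the $\sim$-class of $X_P$, which by
Lemma~\ref{lem:family} depends only on the mutation class of $P$. So the map is
well defined. Finally, any surface $Y$ of class TG degenerates to some $X_P$.
Then $Y\sim X_P\sim X$, and the map is surjective.
\end{proof}

The argument gives slightly more. By Lemma~\ref{lem:toric}, each $X_P$ lies on a
unique irreducible component of the moduli stack. Since $\Aff^1$ is irreducible,
Lemma~\ref{lem:family} shows that this component is unchanged by mutation. So
the generic qG-deformations attached to mutation equivalent polygons are members
of a single irreducible family.

\section*{The Simplest Example}

\noindent Take $h=(0,1)$, $f=(1,0)$, and let $P$ have vertices $(0,-1)$,
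$(1,-1)$, $(-1,2)$. Then $X_P=\PP^2$ and $X_{P'}=\PP(1,1,4)$. Write
$x=\chi^{(1,0)}$, $z=\chi^{(0,1)}$, and set
\[
  C=(zt)^{1/3},\qquad A=xC,\qquad B=\frac{gC}{xz},\qquad D=\frac{C^2}{z},
\]
so that $A$, $B$, $C$ have weight $1$ and $D$ has weight $2$. The $\theta_p$ of
degree $k$ are the monomials in $A,B,C,D$ of weight $3k$ that are not divisible
by $AB$. Thus $\cX$ is the familiar degeneration
\[
  \bigl(AB=(1-s)D+sC^2\bigr)\subset\PP(1,1,1,2)\times\Aff^1 .
\]
The open set $\cX^\circ$ is the union of the two trivial families $(A\ne0)$ and
$(B\ne0)$. It misses one point of each fibre. On $\PP^2$ this is a smooth point,
and on $\PP(1,1,4)$ it is the $\frac14(1,1)$ point; the proof above never has to
tell them apart.

\end{document}
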